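# Saturation of diffusion in the dissipative standard map: a sharp noise threshold and a line of critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition from bounded to unbounded diffusion in the dissipative standard map is usually summarised by the law $I_{\rm sat}=\epsilon/\sqrt{2q(2-q)}$, where $\epsilon$ is the nonlinearity and $q$ the dissipation. Its derivation treats the phases as completely random. We determine how much randomness the law needs and what replaces it when there is less. For any phase noise of amplitude $\sigma>0$ we prove the scaling function at all times, stationary state included, with a bounded error. For large $\epsilon$ its diffusion coefficient takes the random-phase value as soon as $\sigma\ge\epsilon^{-2+\eta}$, and the power $-2$ is optimal. Without noise the law is false. For every $\epsilon\ge10$, ensembles released at large action retain forever a root mean square action of order $q^{-1}$. Finally, when an accelerator mode is present and $\sigma=q^a$ with $0<a<1/2$, the unique stationary state has the exponent $-1/2-a$. The saturation exponent is therefore not universal.

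**Outline of the paper.** The discussion proceeds by removing randomness in stages. We first keep the noise fixed and obtain the scaling function. Next we let the noise decrease as the nonlinearity grows, and find how long the random-phase amplitude survives. We then study the stability islands, which control the transition when the noise is absent or vanishes with the dissipation.

## 1. Introduction

Critical exponents describe a system in a singular limit, where a small part of the phase space can dominate an average. A statistical hypothesis that works well over a wide range of parameters may therefore give the wrong exponents close to the transition. We examine this possibility for the mapping

$$I_{n+1}=bI_n+\epsilon\cos\theta_n,\qquad \theta_{n+1}=\theta_n+I_{n+1}+\sigma\xi_{n+1}\pmod{2\pi},\tag{1}$$

where $b=1-q$, $0<q\le1/2$, $\epsilon\ge10$, and the $\xi_n$ are independent standard Gaussian variables. For $\sigma=0$ this is the dissipative standard map, and $\sigma\to\infty$ gives completely random phases. The observable is $I_{\rm rms}(n)=(E\,I_n^2)^{1/2}$.

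Leonel and Oliveira [1], building on [2,3], analyse the case $\sigma=0$ by assuming that $\theta_n$ is uniform and independent of $I_n$. In discrete time this gives $I_{\rm rms}(n)=S_n$, where

$$S_n^2=b^{2n}I_0^2+\frac{2D\,(1-b^{2n})}{q(2-q)}\tag{2}$$

and $D=\epsilon^2/4$. Writing $(n\epsilon^2)^\beta$ for the initial growth, $\epsilon^{\alpha_1}q^{\alpha_2}$ for the plateau and $\epsilon^{z_1}q^{z_2}$ for the crossover time, they obtain

$$\beta=\tfrac12,\qquad\alpha_1=1,\qquad\alpha_2=-\tfrac12,\qquad z_1=0,\qquad z_2=-1.\tag{3}$$

They predict the same plateau for small and for large initial action.

The value $D=\epsilon^2/4$ goes back to Chirikov [4]. Rechester and White [5] added noise to the conservative map and computed corrections by a formal series. Karney, Rechester and White [6] found, heuristically and numerically, that accelerator modes make $D$ diverge as the noise vanishes. Numerous coexisting sinks at weak dissipation were described in [7]. On the rigorous side, a central limit theorem for the conservative map is known for $n=o(\epsilon^{1/4})$ [8]. Lyapunov exponents and mixing have been established for randomly perturbed maps [9,10], and positive metric entropy was recently obtained for the unperturbed conservative map [11]. None of these theorems determines the plateau.

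We prove four results.

1. Equation (2) holds at all times, up to a bounded error, for every $\sigma>0$ and a coefficient $D(\epsilon,\sigma)$.
2. $D(\epsilon,\sigma)$ is asymptotic to $\epsilon^2/4$ for $\sigma\ge\epsilon^{-2+\eta}$. All the exponents (3) thus hold with noise far smaller than the largest islands, whose width is of order $1/\epsilon$.
3. For $\sigma=0$ and large initial action, $\alpha_2=-1$ for every $\epsilon\ge10$.
4. In the accelerator windows the threshold $\epsilon^{-2}$ is attained, and vanishing noise produces every value of $\alpha_2$ between $-1/2$ and $-1$.

Several tools are borrowed: correctors [12], weak Poincaré inequalities [13], the role of regular first integrals as obstacles to relaxation [14], and the balance between Fisher information and volume contraction [15]. The main new step is inequality (10), which converts the stretching of the map into a relaxation estimate.

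Section 2 derives the scaling function and Section 3 the noise threshold. Section 4 treats the deterministic map and the vanishing noise. Section 5 contains the conclusions, and the Appendix verifies a twist condition.

## 2. Scaling invariance at fixed noise

In this section $\epsilon$ and $\sigma>0$ are fixed, and constants may depend on them. We write $Z=(\theta,I)$ and denote by $T_q$ the map (1) without noise.

### 2.1 The stationary state

Every orbit satisfies

$$|I_n-b^nI_0|\le\epsilon(1-b^n)/q,\tag{4}$$

so each strip $|I|\le R$ with $R\ge\epsilon/q$ is forward invariant. Given the past, each new angle has a density bounded below. Choose $n$ with $b^nR\le\epsilon/4$ and require $|\cos\theta_j|\le1/(4n)$ for $1\le j<n$. Then $|bI_n|\le\epsilon/2$, so the density of $Z_{n+1}$ is bounded below on $|I|\le\epsilon/2$, uniformly over starting points in the strip.

By Doeblin's theorem there is a unique stationary law $\mu$, and every bounded ensemble converges to it in total variation. We put $I_{\rm sat}=(E_\mu I^2)^{1/2}$.

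### 2.2 Scaling for all times

**Theorem 1.** *There is a number $D=D(\epsilon,\sigma)>0$ with the following property. For each $A\ge\epsilon$ there is a constant $C$ such that*

$$|I_{\rm rms}(n)-S_n|\le C\tag{5}$$

*for all $n\ge0$, $0<q\le1/2$, $|I_0|\le A/q$ and every distribution of $\theta_0$.*

We first freeze the friction force $f=qI$. Replacing $bI_n$ by $I_n-f$ in (1) gives a Markov chain on the torus that preserves area. Let $P_f$ be its transition operator and let $\langle\cdot\rangle$ denote the area average. Since $\epsilon>\pi$, the two-step transition density is bounded below. Hence $P_f^nh\to0$ exponentially, uniformly in $(Z,f)$, whenever $h$ is bounded and has zero mean for each $f$.

The same holds for derivatives when $h$ is smooth and periodic in $(Z,f)$. Indeed, if $\gamma$ is the wrapped Gaussian density,

$$P_f^nh(Z_0)=\int h(\theta_n,I_n)\prod_{j=1}^n\gamma(\theta_j-\theta_{j-1}-I_j)\,d\theta_j,\qquad I_j=I_0-jf+\epsilon\sum_{i<j}\cos\theta_i .$$

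Each derivative in $(Z_0,f)$ grows at most polynomially in $n$. Interpolation with the exponential decay of the supremum norm shows that each derivative decays exponentially.

Put $g=\epsilon\cos\theta$. The sums

$$u_f=\sum_{n\ge0}P_f^ng,\qquad v_f=\sum_{n\ge0}P_f^n(2gu_f-g^2-2D_f),\qquad 2D_f=\langle2gu_f-g^2\rangle,$$

are therefore smooth and periodic in $(Z,f)$. We define

$$D=D_0=\frac{\epsilon^2}{4}\Big(1+4\sum_{n\ge1}\Gamma_n\Big),\qquad\Gamma_n=\langle\cos\theta\;P_0^n\cos\theta\rangle.\tag{6}$$

Since $P_0u_0=u_0-g$, we have $2D=\langle u_0^2\rangle-\langle(P_0u_0)^2\rangle\ge0$. Equality would force $u_0$ to depend on $I$ alone. Then $I+u_0(I)$ would be unchanged by every kick, and hence constant, contradicting periodicity. Thus $D>0$.

Now let $\Phi(Z)=I^2+2Iu_{qI}(Z)+v_{qI}(Z)$. One step of (1) agrees with one step of the frozen chain at $f=qI$, and it changes $f$ by $O(q)$. Consequently

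$$\begin{aligned}E[\Phi(Z_1)\mid Z_0=Z]&=(bI+g)^2+2(bI+g)(u_f-g)+v_f-2gu_f+g^2+2D_f+O(q+q|I|)\\&=b^2\Phi(Z)+2D+O(q+q|I|).\end{aligned}$$

Write $X_n=I_{\rm rms}(n)$. Iterating and using $\Phi=I^2+O(1+|I|)$, we find

$$|X_n^2-S_n^2|\le C\Big(1+X_n+S_n+q\sum_{j<n}b^{2(n-j)}X_j\Big).$$

Consider a time $n$ at which $K=|X_n-S_n|$ is at least as large as at all earlier times. Because $b^{n-j}S_j\le S_n$, the last term is at most $S_n+K$. Because $K\le X_n+S_n$, we obtain $K(X_n+S_n)\le C(1+X_n+S_n)$, and so $K$ is bounded. This proves (5). ∎

In particular, for $I_0=0$ and $q\to0$,

$$\sqrt{q/D}\;I_{\rm rms}(\lfloor t/q\rfloor)\longrightarrow\sqrt{1-e^{-2t}}$$

uniformly for $0\le t\le\infty$. Any fixed noise thus yields the data collapse and the values of $\beta,\alpha_2,z_1,z_2$ in (3). The dependence on $\epsilon$ is carried by $D$ alone.

## 3. Scaling for strong nonlinearity: the noise threshold

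We now estimate $D$ when the noise is very small. In this section constants depend only on $\eta$.

**Theorem 2.** *Let $0<\eta<1/2$. For all sufficiently large $\epsilon$ and all $\sigma\ge\epsilon^{-3}$,*

$$\Big|\frac{4D}{\epsilon^2}-1\Big|\le C\epsilon^{\eta}\Big(\frac1{\sqrt\epsilon}+\frac1{\epsilon^4\sigma^2}\Big).\tag{7}$$

The first term has the size of the correction computed in [5]. Section 4.4 shows that the second is attained, up to the factor $\epsilon^\eta$.

We work on the torus with normalised area and its $L^2$ norm. Let $T$ be the conservative map and $N$ the average over the noise, so that $P=P_0$ is given by $Pw=(Nw)\circ T$. For $w=\sum\hat w(k,\nu)e^{i(k\theta+\nu I)}$, the loss of norm in one step is

$$\mathcal N(w)=\|w\|^2-\|Pw\|^2=\sum(1-e^{-\sigma^2k^2})|\hat w(k,\nu)|^2 .$$

### 3.1 Smoothing of the action by phase noise

The kick transmits the noise to the action, in the sense that

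$$\sum\min\{1,\sigma^2(k^2+\epsilon|\nu|)\}\,|\hat w(k,\nu)|^2\le C\big[\mathcal N(w)+\mathcal N(w\circ T^{-1})\big].\tag{8}$$

To see this, write $w=\sum w_\nu(\theta)e^{i\nu I}$ and $\psi_\nu=e^{-i\nu\epsilon\cos\theta}$. The shear part of $T$ commutes with $N$, so $\mathcal N(w\circ T^{-1})=\sum_\nu\mathcal N(\psi_\nu w_\nu)$.

For $\nu\ne0$, let $\Pi$ project onto $|k|\le M=c\sqrt{\epsilon|\nu|}$. The standard bound $|J_j(x)|\le C|x|^{-1/2}$ for $|j|\le|x|/2$ gives

$$\|\Pi\psi_\nu\Pi\|\le\sum_{|j|\le2M}|J_j(\nu\epsilon)|\le\tfrac12$$

if $c$ is small. Hence $\frac12\|w_\nu\|\le\|(1-\Pi)w_\nu\|+\|(1-\Pi)\psi_\nu w_\nu\|$. Since $\min\{1,\sigma^2M^2\}\|(1-\Pi)h\|^2\le C\mathcal N(h)$, summing over $\nu$ controls the term $\epsilon|\nu|$ in (8). The term $k^2$ is immediate.

### 3.2 Amplification of small displacements

Let $x_j$ be the angle of $T^jZ$. Then

$$x_{j+1}+x_{j-1}=\phi(x_j),\qquad\phi(x)=2x+\epsilon\cos x .$$

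Any two consecutive angles are independent, uniform, and determine $Z$. The derivative $V=\phi'$ satisfies $|V(x)|\asymp\epsilon\,d(x)$, where $d(x)$ is the distance to the nearer of its two zeros.

For $t>0$ put $a_t(\theta)=\min\{\pi,t|V(\theta)|^{1/2}\}$ and

$$e_t[w](Z)=\frac1{a_t(\theta)}\int_{-a_t(\theta)}^{a_t(\theta)}|w(\theta,I+s)-w(Z)|^2\,ds,\qquad\mathcal E_t(w)=\langle e_t[w]\rangle .$$

If $Z$ and $Z'$ have the same angle $\theta$ and their actions differ by at most $a_t(\theta)$, then

$$|w(Z)-w(Z')|^2\le2e_t[w](Z)+2e_t[w](Z').\tag{9}$$

This follows by comparing both values with those on an interval of length $a_t(\theta)$ containing the two actions.

Set $\lambda=\epsilon^{\eta/5}$, $\delta=\epsilon^{-2+\eta/2}$ and

$$\mathcal R(w)=\sup\{\langle hw^2\rangle:\ 0\le h\le1,\ \langle h\rangle\le\delta\}.$$

We claim that, for every $t>0$,

$$\mathcal E_{\lambda t}(w)\le C\big[\mathcal E_t(w\circ T)+\mathcal E_t(w\circ T^{-1})+\mathcal R(w)\big].\tag{10}$$

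The idea is to produce a long displacement at time $0$ from two short displacements at times $-1$ and $1$.

*The intermediate point.* Let $Z$ be uniform, with angle $x=x_0$, and put $a=a_{\lambda t}(x)$. Move from $x$, starting away from the nearest zero of $V$, until $\phi$ has changed by $a$ in absolute value. At the points $y$ of this path, $d(y)\asymp d(x)+|y-x|$. Its length $r(x)$ therefore satisfies $\epsilon r(d+r)\asymp a$, that is,

$$r(x)\asymp\min\Big\{\frac a{\epsilon d(x)},\sqrt{\frac a\epsilon}\Big\},\qquad r(x)\le\frac{C\lambda t}{|V(x)|^{1/2}}.\tag{11}$$

Choose $y$ on the path so that $s=\phi(y)-\phi(x)$ is uniformly distributed. Let $Z'=(\theta,I+s)$, and let $Z''$ be the point whose angles at times $-1$ and $0$ are $x_{-1}$ and $y$. The point $Z'$ is uniform. Since $\int|w(\theta,I+s)-w(\theta,I)|^2dI$ is even in $s$,

$$\mathcal E_{\lambda t}(w)=2E|w(Z)-w(Z')|^2 .$$

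*The density of $Z''$.* Given $x$, the density of $y$ is $|V(y)|/a\le C/r(x)$. Fix $y$. The points $x$ whose path contains $y$ all satisfy $|x-y|\le Cd(y)$, and they fall into two classes.

- If $|x-y|\le d(y)/2$, then $d(x)\asymp d(y)$. By (11), $r(x)\asymp r(y)$, and so $|x-y|\le Cr(y)$.
- Otherwise $r(x)>d(y)/2$.

Each class contributes $O(1)$ to $\int dx/r(x)$. As $x_{-1}$ is independent of $y$, the density of $Z''$ is bounded by an absolute constant.

*The two short displacements.* The points $T^{-1}Z$ and $T^{-1}Z''$ share the angle $x_{-1}$. The points $TZ''$ and $TZ'$ share the angle $x_1+s$. In both pairs the actions differ by $|y-x|$. By (11), inequality (9) applies to both pairs unless

$$|V(x)V(x_{-1})|\le C\lambda^2\quad\text{or}\quad|V(x)V(x_1+s)|\le C\lambda^2 .$$

Each condition involves two consecutive angles of a uniform point. This exceptional event thus has probability at most $C\lambda^2\epsilon^{-2}\log\epsilon\le\delta$, and it contributes at most $4\mathcal R(w)$ to $E|w(Z)-w(Z')|^2$. Outside it,

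$$\tfrac14|w(Z)-w(Z')|^2\le e_t[w\circ T](T^{-1}Z)+e_t[w\circ T](T^{-1}Z'')+e_t[w\circ T^{-1}](TZ'')+e_t[w\circ T^{-1}](TZ').$$

All four arguments have bounded density, so taking expectations proves (10).

### 3.3 Relaxation on two time scales

We iterate (10) from $t_0=\epsilon^{-7}$. Since $a_{t_0}\le\sigma^2$, we have $\mathcal E_{t_0}(w)\le C\sum\min\{1,\sigma^4\nu^2\}|\hat w|^2$, which is controlled by (8).

After $l=\lceil40/\eta\rceil$ steps we reach $t\ge\epsilon$. Then $a_t=\pi$ outside a set of measure $C\epsilon^{-3}\le\delta$, and hence

$$\|w-E[w\mid x_0]\|^2\le\mathcal E_t(w)+\mathcal R(w).$$

Applied to $w\circ T$, this also bounds $\|w-E[w\mid x_{-1}]\|^2$. The variance of $w$ is at most the sum of these two quantities, because $x_{-1}$ and $x_0$ are independent coordinates. Moreover $\mathcal R(w\circ T)=\mathcal R(w)$. With $L=l+1$ we conclude that, for $\langle w\rangle=0$,

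$$\|w\|^2\le C[\mathcal M(w)+\mathcal R(w)],\qquad\mathcal M(w)=\max_{|j|\le L}\mathcal N(w\circ T^j).\tag{12}$$

The remainder can be bounded in two ways. The first is $\mathcal R(w)\le\delta\|w\|_\infty^2$. For the second, split off the modes with $|k|,|\nu|\le M$, where $1\le M\le\epsilon$. Their sum has supremum norm at most $3M\|w\|$, and all other modes satisfy $k^2+\epsilon|\nu|\ge M^2$. By (8),

$$\mathcal R(w)\le18\delta M^2\|w\|^2+C\big(1+(\sigma M)^{-2}\big)\mathcal M(w).$$

The choice $M=c\delta^{-1/2}$, with $c$ small, lets us absorb the first term in (12). Thus

$$\|w\|^2\le C\mathcal M(w)+C\delta\|w\|_\infty^2,\qquad\|w\|^2\le C\tau\mathcal M(w),\qquad\tau=1+\delta/\sigma^2.\tag{13}$$

Next, $\|Pw-w\circ T\|^2\le\mathcal N(w)\le\|w\|^2$. Telescoping gives $\mathcal N(w\circ T^j)^{1/2}\le\sum_{i=0}^j\mathcal N(P^iw)^{1/2}$, and therefore

$$\mathcal M(w\circ T^L)\le(2L+1)\big(\|w\|^2-\|P^{2L+1}w\|^2\big).$$

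Apply (13) to $w\circ T^L$ and iterate, noting that $P$ does not increase the supremum norm. For $\langle w\rangle=0$ this yields

$$\|P^nw\|^2\le C(e^{-cn}+\delta)\|w\|_\infty^2,\qquad\|P^nw\|\le Ce^{-cn/\tau}\|w\|.\tag{14}$$

The adjoint $P^*$ is conjugate, through composition with $T$, to $w\mapsto(Nw)\circ T^{-1}$. Since $\mathcal M$ is symmetric in time, $P^*$ also satisfies (14).

### 3.4 The diffusion coefficient

Split $P^n$ into three nearly equal factors. The first bound in (14) for the outer factors and the second for the middle one give

$$|\Gamma_n|\le C(e^{-cn}+\delta)e^{-cn/\tau}.\tag{15}$$

For short times we use an estimate of the type found in [8],

$$|\Gamma_n|\le Cn\epsilon^{-1/2}\qquad(n\ge1).\tag{16}$$

To prove it, fix the values of the noise and let a prime denote $\partial/\partial I_0$. Every $\theta_j$ is still uniform. With $V_j=V(\theta_j)$, the derivatives $p_j=\theta_j'$ obey $p_0=0$, $p_1=1$ and $p_{j+1}=V_jp_j-p_{j-1}$.

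Let $\chi=\prod_{1\le j<n}\chi_0(V_j/\sqrt\epsilon)$, where the smooth cutoff $\chi_0$ vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. On the support of $\chi$, the ratios $r_j=p_{j+1}/p_j$ satisfy $r_1=V_1$ and $r_j=V_j-1/r_{j-1}$. Induction gives $|r_j|\ge|V_j|/2\ge2$ and $|r_j'|\le2\epsilon|p_j|$. Since $p_n=\prod_{j<n}r_j$ and $|p_j/p_n|\le2/|V_j|$,

$$|(\chi/p_n)'|\le C\sum_{1\le j<n}\epsilon V_j^{-2}\,\mathbf 1_{\{|V_j|\ge\sqrt\epsilon\}}.$$

The right side has mean $O(n\epsilon^{-1/2})$, and so does $1-\chi$. Writing $\cos\theta_n=(\sin\theta_n)'/p_n$ and integrating by parts in $I_0$ gives (16).

Finally, use (16) for $n\le C\log\epsilon$ and (15) afterwards:

$$\sum_{n\ge1}|\Gamma_n|\le C\epsilon^{-1/2}\log^2\epsilon+C\delta\tau .$$

As $\delta\tau=\epsilon^{-2+\eta/2}+\epsilon^{-4+\eta}\sigma^{-2}$, Eq. (6) gives (7). ∎

In summary, all but a fraction of about $\epsilon^{-2}$ of the correlation decays quickly, and the rest lasts at most about $1+(\epsilon\sigma)^{-2}$ steps. The product of these two numbers sets the threshold $\sigma\approx\epsilon^{-2}$.

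## 4. The transition beyond the random-phase exponents

We now show that islands change the exponents when the noise is weaker. All constants in this section are absolute. We say that $\epsilon$ lies in an *accelerator window* if

$$\epsilon^2=(2\pi m)^2+\kappa_0^2\quad\text{for an integer }m\ge2\text{ and some }\kappa_0\in[\tfrac12,\tfrac32].$$

### 4.1 Islands and their first integrals

Fix an angle $\vartheta\in(0,\pi/2)$ and an integer $j$. Put $\kappa=\epsilon\sin\vartheta$ and $y=(\epsilon(\theta-\vartheta),\epsilon(I-2\pi j))$. Near the fixed points considered below, the noiseless dynamics reads

$$y_2'=by_2+W(y_1),\qquad y_1'=y_1+y_2',\qquad W(x)=-\kappa\epsilon\sin\frac x\epsilon-\epsilon^2\sqrt{1-\frac{\kappa^2}{\epsilon^2}}\Big(1-\cos\frac x\epsilon\Big).\tag{17}$$

We write this map as $\sqrt b\,H_p$, with $p=(\kappa,\epsilon^{-1},b)$. Then $H_p$ preserves area, fixes the origin and is analytic in $p$, even at $\epsilon^{-1}=0$.

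We use the KAM theorem with Whitney-smooth dependence on the rotation number and on parameters [16], in the following form.

> Let $H_p$ be an analytic family of area-preserving diffeomorphisms of the plane fixing the origin. Suppose that at $p_0$ the origin is elliptic, has no resonance of order at most four, and has nonzero twist. Then, for $p$ near $p_0$, there are invariant curves with polar equations $|y|=\varrho(\varphi,\omega,p)$, indexed by $\omega$ in a fixed compact set $\Omega\subset\mathbb R$ of positive measure. The function $\varrho$ is Lipschitz, takes values in a compact subset of $(0,1)$, and satisfies $|\varrho(\varphi,\omega,p)-\varrho(\varphi,\omega',p)|\ge c|\omega-\omega'|$.

The Appendix checks the hypotheses on the compact set $\kappa\in[\frac12,\frac32]$, $\epsilon^{-1}\in[0,\frac1{10}]$, $b=1$. A finite cover makes the constants and the size of the neighbourhoods uniform. Two consequences follow.

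(a) The interior $\Delta$ of one invariant curve is star-shaped. For $b<1$ close to $1$ we therefore have $\sqrt b\,H_p\Delta=\sqrt b\,\Delta\subset\Delta$. This is a trap whose area, in the variables $(\theta,I)$, is at least $c\epsilon^{-2}$, however small $q$ is.

(b) Let $G_p(y)$ be the fraction of $\omega\in\Omega$ whose curve encloses $y$. Then $G_p\circ H_p=G_p$, with $G_p=1$ for $|y|\le c$ and $G_p=0$ for $|y|\ge1$. A change of size $s$ in $(y,p)$ affects only values of $\omega$ in a set of diameter $Cs$. Hence $G$ is Lipschitz in $(y,p)$.

### 4.2 Scaling for the deterministic map: large initial action

**Theorem 3.** *Let $\sigma=0$ and let $\theta_0$ be uniform.*

*(i) Let $\epsilon\ge10$, $q\le c/\epsilon$ and $R\ge2\epsilon/q$. If $I_0$ is uniform on $[(1-2q)R,R]$ and independent of $\theta_0$, then*

$$\frac c{\epsilon q}\le\liminf_{n\to\infty}I_{\rm rms}(n)\le\limsup_{n\to\infty}I_{\rm rms}(n)\le\frac\epsilon q.\tag{18}$$

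*(ii) If $\epsilon$ lies in an accelerator window and $I_0=0$, then $I_{\rm rms}(n)\ge c\sqrt\epsilon\,n$ for $n\le c/(q\epsilon^2)$.*

We prove (i) here. The upper bound follows from (4).

The map $T_q$ fixes the point $(\vartheta,2\pi j)$ when $\epsilon\cos\vartheta=2\pi jq$. The condition $\kappa\in[\frac12,\frac32]$ allows an interval of length at least $1/\epsilon$ for $2\pi jq$. There are therefore at least $c/(q\epsilon)$ such fixed points, and their traps are disjoint. Let $U$ be the union of these traps and of their images under the symmetry $(\theta,I)\mapsto(\pi-\theta,-I)$. Writing $|\cdot|$ for area,

$$T_qU\subset U,\qquad|U|\ge\frac c{q\epsilon^3},\qquad\frac\epsilon{2q}\le|I|\le\frac{2\epsilon}q\ \text{ on }U.$$

It remains to find how much of the ensemble enters $U$. The entrance set $U_0=U\setminus T_qU$ has area $q|U|$, and an orbit visits it at most once. Let $\Sigma=\{|I|\le R\}$ and $Y=\Sigma\setminus T_q\Sigma$. Since $T_q\Sigma$ contains $\{|I|\le bR-\epsilon\}$, the set $Y$ lies in the two bands $(1-2q)R\le|I|\le R$.

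The sets $T_q^nY$, $n\ge0$, are disjoint. They fill $\Sigma$ up to zero area, because $|T_q^n\Sigma|\to0$. Hence the disjoint sets $Y_n=Y\cap T_q^{-n}U_0$ satisfy

$$\sum_nb^n|Y_n|=q|U| .$$

If $Y_n$ is not empty, (4) gives $b^n(1-2q)R\le3\epsilon/q$, so that $b^n\le4\epsilon/(qR)$. It follows that

$$\sum_n|Y_n|\ge\frac{qR}{4\epsilon}\,q|U|\ge c\,qR\,\epsilon^{-4}.$$

The two bands have total area $8\pi qR$ and are exchanged by the symmetry. A fraction at least $c\epsilon^{-4}$ of the ensemble, independent of $q$ and $R$, thus remains forever at $|I|\ge\epsilon/(2q)$. This proves (18). ∎

For these ensembles the saturation exponent is exactly $\alpha_2=-1$. The plateau exceeds the random-phase prediction by a factor of at least $c(q\epsilon^4)^{-1/2}$.

### 4.3 Scaling for the deterministic map: small initial action

Let $\epsilon$ lie in an accelerator window. For $|f|\le c/\epsilon$, define $\vartheta_f\in(0,\pi/2)$ by $\epsilon\cos\vartheta_f=2\pi m+f$, and put $\kappa_f=\epsilon\sin\vartheta_f$. Then $|\partial_f\kappa_f|+\epsilon|\partial_f\vartheta_f|\le C\epsilon$. On the torus, the noiseless frozen map of Section 2.2 fixes $(\vartheta_f,0)$ and takes the form (17) there, with $b=1$.

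Express the first integral (b) in the variables $Z$ and extend it by zero. Multiply it by a Lipschitz cutoff in $\epsilon f$ that equals $1$ near zero and is supported where $\vartheta_f$ was defined. The resulting function $\Psi_f(Z)$ is invariant under the frozen map and has Lipschitz constant $C\epsilon$ in $(Z,f)$. Set $\Psi(Z)=\Psi_{qI}(Z)$ and

$$B(r)=\{|\theta-\vartheta_0|\le r/\epsilon,\ \operatorname{dist}(I,2\pi\mathbb Z)\le r/\epsilon\}.$$

On the strip $|I|\le\epsilon/q$ the function $\Psi$ has three properties.

- **(P1)** $|\Psi\circ T_q-\Psi|\le Cq\epsilon^2$, since $f$ changes by at most $2q\epsilon$ in one step.
- **(P2)** Where $\Psi>0$, the action increases in one step by at least $2\pi m-1\ge\epsilon/2$.
- **(P3)** $0\le\Psi\le1$, with $\Psi=0$ outside $B(C)$ and $\Psi=1$ on $B(c)\cap\{q|I|\le c/\epsilon\}$.

For $I_0=0$, a fraction $c/\epsilon$ of the initial angles has $\Psi=1$. By (P1) these orbits keep $\Psi>0$ for $c/(q\epsilon^2)$ steps, and by (P2) they satisfy $I_n\ge n\epsilon/2$ during that time. This proves part (ii) of Theorem 3. ∎

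At fixed $\epsilon$, the observable thus reaches order $q^{-1}$ at a time of order $q^{-1}$. The rescaled curves $\sqrt q\,I_{\rm rms}$ diverge instead of collapsing.

### 4.4 Scaling for vanishing noise: a line of exponents

For $\sigma>0$ the stationary state is unique, so the next result holds for every initial condition.

**Theorem 4.** *For all $\sigma>0$,*

$$I_{\rm sat}\le\frac\epsilon{\sqrt q}\Big(1+\frac3\sigma\Big).\tag{19}$$

*There is a constant $C_0$ such that, if $\epsilon$ lies in an accelerator window and $C_0\epsilon^2\sqrt q\le\sigma\le1/\epsilon$, then*

$$I_{\rm sat}\ge\frac c{\epsilon\sigma\sqrt q}.\tag{20}$$

*Entropy balance.* Start from the uniform density on $|I|\le\epsilon/q$, which has the largest entropy among densities on that strip. At each step, $T_q$ lowers the entropy by $|\log b|<2q$. The entropy gained from the noise is therefore at most $2q$ at infinitely many steps.

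At such a step, let $\rho_t$, $0\le t\le\sigma^2$, be the density after noise of variance $t$ has been added. Its Fisher information $\mathcal J_t=\int(\partial_\theta\rho_t)^2/\rho_t$ is nonincreasing. By de Bruijn's identity [17], the gain equals $\frac12\int_0^{\sigma^2}\mathcal J_t\,dt$. Hence $\int_0^{\sigma^2}\mathcal J_t\,dt\le4q$ and $\mathcal J_{\sigma^2}\le4q/\sigma^2$.

Let $F$ be bounded and Lipschitz in $\theta$ on the strip. We integrate by parts, apply the Cauchy–Schwarz inequality, and pass to the limit along these steps. This gives

$$|E_\mu\partial_\theta F|\le\frac{2\sqrt q}\sigma\,(E_\mu F^2)^{1/2}.\tag{21}$$

Suppose in addition that $|\partial_\theta F|\le K\mathbf 1_B$, and let $B^+$ be the set $B$ enlarged by $\sigma$ in the angle. The remaining noise is smaller than $\sigma$ with probability above $1/2$, so $\rho_t(B)\le2\rho_{\sigma^2}(B^+)$. From $\frac d{dt}\int F\rho_t=-\frac12\int\partial_\theta F\,\partial_\theta\rho_t$ we obtain in the same way

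$$|E_\mu(F\circ T_q-F)|\le K\sigma\sqrt{2q\,\mu(B^+)}.\tag{22}$$

*Upper bound.* Stationarity of $I^2$, together with (21) for $F=I\sin\theta$, gives

$$q(2-q)I_{\rm sat}^2=2b\epsilon E_\mu(I\cos\theta)+\epsilon^2E_\mu\cos^2\theta\le\frac{4\epsilon\sqrt q}\sigma I_{\rm sat}+\epsilon^2 .$$

Solving this quadratic inequality proves (19).

*Occupation of the island.* Put $\ell=c_1/(\epsilon\sigma\sqrt q)$, where $c_1$ is small and $C_0\ge1/c_1$ is large. The hypotheses give $\ell\ge4\epsilon$ and $q\ell\le c_1/(C_0\epsilon^3)$. Suppose that $I_{\rm sat}\le\ell/2$, so that $\mu(|I|\le\ell)\ge3/4$.

Apply (21) to the angular primitive of a bounded function with zero angular mean. It shows that replacing $\theta$ by an independent uniform angle changes $\mu$ by at most $C\sqrt q/\sigma\le C/(C_0\epsilon^2)$ in total variation. Making this replacement at five consecutive times, we find that $\mu$ is within $C/(C_0\epsilon^2)$ of the law of

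$$\Big(\varphi_4,\ b^4I^*+\epsilon\sum_{j=0}^3b^j\cos\varphi_j\Big).$$

Here $I^*$ has the stationary law of the action, the $\varphi_j$ are uniform, and all are independent.

The Fourier coefficients of the sum are $\prod_jJ_0(\nu\epsilon b^j)$. For $\nu\ne0$ their modulus is at most $(10\nu)^{-2}$, because $|J_0(x)|\le|x|^{-1/2}$ and $\epsilon b^3\ge10$. Modulo $2\pi$, the density of the sum thus lies between $\frac12$ and $\frac32$ times the uniform density. For large $C_0$ it follows that

$$\mu(\Psi=1,\ |I|\le2\ell)\ge c\epsilon^{-2},\qquad\mu\big(B(C)^+\big)\le C'\epsilon^{-2},\tag{23}$$

with constants independent of $c_1$ and $C_0$.

*Lower bound.* Let $\Lambda(I)$ be $I$ clipped to $[-3\ell,3\ell]$, and take $F=\Psi\Lambda$. By (P1) and (P2),

$$F\circ T_q-F\ge\frac\epsilon2\,\mathbf 1_{\{\Psi=1,\ |I|\le2\ell\}}-C\ell q\epsilon^2 .$$

Also $|\partial_\theta F|\le C\epsilon\ell\,\mathbf 1_{B(C)}$. Equations (22) and (23), together with $q\epsilon^2\le\sigma\sqrt q$, now give

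$$\frac c\epsilon\le C\ell\sigma\sqrt q=\frac{Cc_1}\epsilon .$$

This is impossible for small $c_1$, and (20) follows. ∎

Theorem 4 has two consequences in the accelerator windows. First, letting $q\to0$ at fixed $\sigma\le1/\epsilon$ and using Theorem 1, we get

$$4D/\epsilon^2\ge c\,\epsilon^{-4}\sigma^{-2}.$$

The random-phase value therefore fails when $\sigma\ll\epsilon^{-2}$, so the power in the threshold of Theorem 2 is optimal.

Second, for fixed $\epsilon$ and $\sigma=q^a$ with $0<a<1/2$, the bounds (19) and (20) match as $q\to0$:

$$I_{\rm sat}\asymp q^{-1/2-a}.\tag{24}$$

The choice $\sigma=C_0\epsilon^2\sqrt q$ gives the endpoint $I_{\rm sat}\asymp q^{-1}$.

## 5. Conclusions

The exponents (3) require very little randomness. For large $\epsilon$, phase noise of amplitude $\epsilon^{-2+\eta}$ yields the whole random-phase scaling function in the critical limit, including its amplitude and its plateau. The power $-2$ cannot be improved for general $\epsilon$.

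Some randomness is nevertheless necessary. The deterministic map has $\alpha_2=-1$ for ensembles released at large action, and vanishing noise realises all intermediate exponents in the accelerator windows. The lower bound (18) overtakes the random-phase plateau only when $q\ll\epsilon^{-4}$. It is therefore consistent with the numerical agreement reported in [1] for parameters such as $\epsilon=10^2$ and $q=10^{-5}$.

Two questions are not settled here: the infinite-time limit of the deterministic map for ensembles started at $I_0=0$, and the corresponding problem for time-dependent billiards.

## Appendix. The twist condition

For $b=1$, the first coordinate in (17) obeys

$$y_{n+1}-2y_n+y_{n-1}=-\kappa y_n+a_2y_n^2+a_3y_n^3+\dots,\qquad a_2=-\tfrac12\sqrt{1-\kappa^2/\epsilon^2},\quad a_3=\frac\kappa{6\epsilon^2}.$$

The linear frequency satisfies $2\cos\omega_0=2-\kappa\in[\frac12,\frac32]$. Thus $0<\omega_0<\pi/2$, and there is no resonance of order at most four.

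To compute the twist, insert the formal series $y_n=A\cos n\omega+A^2(d_0+d_2\cos2n\omega)+O(A^3)$. The second order gives $d_0=a_2/(2\kappa)$ and $d_2=-a_2/[2\kappa(3-\kappa)]$. The first harmonic at third order then gives

$$2\cos\omega-2\cos\omega_0=A^2\Big[\frac{5-2\kappa}{2\kappa(3-\kappa)}\,a_2^2+\frac34a_3\Big]+O(A^4).$$

The bracket is positive for $\kappa\in[\frac12,\frac32]$ and $\epsilon^{-1}\in[0,\frac1{10}]$, so the twist does not vanish.
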